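\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{A proof without flypes of Tait's Conjecture\\ on alternating $-$achiral knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tait's Conjecture on alternating $-$achiral knots, proved by Ermotti, Quach Hongler and
Weber, says that such a knot has a minimal projection on which its achirality is displayed
by an involution. We give a short proof. Take an involution $\tau$ reversing the
orientations of $S^3$ and of the knot, and a checkerboard surface $F$ of any minimal
alternating projection. An Euler characteristic count shows that $F$ and $\tau(F)$ can be
assembled into the required projection sphere. The knot need not be prime.
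\end{abstract}

\section{Introduction}

Our subject is the way in which the achirality of an alternating knot shows on its minimal
projections, that is, on those with the least number of crossings.

\begin{definition}
A knot $K\subset S^3$ is {\bf $-$achiral} if some diffeomorphism of the pair $(S^3,K)$
reverses both the orientation of $S^3$ and that of $K$.
\end{definition}

Peter Tait looked for achiral knots by drawing symmetric projections; see \cite{QW} for the
history. Nicola Ermotti, Cam Van Quach Hongler and Claude Weber \cite{EQW} named the
following statement after him and proved it.

\begin{theorem}[Tait's Conjecture]\label{main}
Every alternating $-$achiral knot $K$ has a minimal projection $\Pi\subset S^2\subset S^3$
for which there is an involution $\varphi$ of $S^3$ with these properties:
\\ 1) $\varphi$ is orientation reversing;
\\ 2) $S^2$ is invariant under $\varphi$;
\\ 3) $\Pi$ is invariant under $\varphi$;
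\\ 4) $\varphi$ fixes two points of $\Pi$ and reverses the orientation of $K$.
\end{theorem}

The journal version of \cite{EQW} assumes that $K$ is prime. We shall not. The projection
that we construct is moreover alternating.

That the $-$achirality of a hyperbolic knot is realised by {\it some} involution has been
known since 1979 \cite{Kaw}, and is recalled as background in \cite{EQW}. The problem is to
fit a minimal projection to it. For other kinds of symmetry the analogous problem may have
no solution. This happens for $+$achirality of order $4$ \cite{DH,EQW}, and for strong
inversions whose axis is required to lie in the projection sphere \cite{Li}.

The proof in \cite{EQW} is the only earlier one that we know. It starts from the Flyping
Theorem \cite{MT}, locates the flypes by means of the Bonahon--Siebenmann decomposition, and
examines case by case the fixed point of an automorphism of a tree. Boyle's study of
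orientation preserving involutions \cite{Bo} also goes through flypes. We use none of these
tools. We start instead from the classical involution $\tau$, whose existence rests on
hyperbolic geometry, and continue by elementary cut and paste.

The idea is this. On a symmetric projection, $\tau$ exchanges the two checkerboard surfaces
(see for instance \cite{BI}). So we choose only one surface $F$ and {\it define} the other
to be $\tau(F)$. The pair is then symmetric from the outset, and it remains to see that it
comes from a minimal projection.

The reconstruction of an alternating projection from two spanning surfaces is due to Joshua
Greene \cite{Gr} and Joshua Howie \cite{Ho}. Thomas Kindred \cite{Ki} reproved the Flyping
Theorem with it, changing one surface at a time. Our Section 4 is an equivariant form of
Howie's argument: the treatment of the arcs, the Euler characteristic formula and the surgery
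on the circles all have their models in \cite{Ho}, although we prove what we need. What we
add is the choice of the pair $(F,\tau(F))$, the equivariance, and the count in Section 5.

{\bf Plan of the paper.}
\\ Section 2 lists the classical results that we use and provides $\tau$.
\\ Section 3 computes two numbers attached to checkerboard surfaces.
\\ Section 4 builds an invariant projection from $F$ and $\tau(F)$.
\\ Section 5 proves Tait's Conjecture.
\\ Section 6 draws the consequence for checkerboard graphs.

\section{The involution}

\subsection{Classical results}

Besides textbook topology we use three results.

\medskip\noindent
{\bf (A)} (Kauffman, Murasugi, Thistlethwaite \cite{Kau,Mu,Th}.) A reduced alternating
projection of a knot is minimal.

\noindent
{\bf (B)} (Menasco \cite{Me}, with Thurston's hyperbolisation theorem.) The prime factors of
an alternating knot are alternating. A prime alternating knot is a torus knot or is
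hyperbolic.

\noindent
{\bf (C)} (Kawauchi \cite{Kaw}.) If $K$ is hyperbolic and $-$achiral, some smooth involution
of $(S^3,K)$ reverses the orientations of $S^3$ and of $K$.

\subsection{Central symmetries}

\begin{definition}
A {\bf central symmetry} of a knot $K$ is a smooth involution $\tau$ of $(S^3,K)$ which has
exactly two fixed points in $S^3$, both on $K$.
\end{definition}

At a fixed point $d\tau=-\mathrm{id}$. Hence $\tau$ reverses the orientations of $S^3$ and
of $K$, and preserves that of the planes normal to $K$.

{\bf Coordinates.} The knot has an invariant tubular neighbourhood
\[
N=\{(t,z): t\in\mathbb R/2\pi\mathbb Z,\ z\in\mathbb C,\ |z|\le 1\}
\quad\mbox{with}\quad K=\{z=0\},\quad \tau(t,z)=(-t,-z).
\]
Indeed, take an invariant metric and parametrise $K$ at constant speed from a fixed point.
Choose a unit normal field $\nu(t)$ for $0\le t\le\pi$, parallel near both ends, and extend
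it by $\nu(-t)=-d\tau(\nu(t))$. The coordinates are given by
$\exp(\varepsilon z\nu(t))$ with $\varepsilon$ small.

\begin{proposition}\label{inv}
An alternating $-$achiral knot $K$ has a central symmetry.
\end{proposition}

{\bf Proof.} Suppose first that $K$ is prime. Non-trivial torus knots are chiral, so (B) and
(C) provide an involution. By Smith theory its fixed set is a pair of points or a 2-sphere,
and this set meets $K$ in exactly two points. A fixed sphere would split $K$ into two
summands exchanged by the involution, which is impossible for a prime knot.

In general, write $-\widehat J$ for the reversed mirror image of an oriented knot $J$. By
the uniqueness of prime factorisation, $J\mapsto-\widehat J$ permutes the prime factors of
$K$, which are alternating by (B). So $K$ is a sum of prime alternating $-$achiral knots and
of knots $J\#(-\widehat J)$. The latter, like the unknot, have the central symmetry
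$x\mapsto-x$ of $\mathbb R^3\cup\{\infty\}$: tie $J$ in one half of a line through the
origin, and its image in the other half. Finally, central symmetries pass to connected sums.
Form the sum at a fixed point of each summand, gluing the two small spheres by an orthogonal
map; such a map commutes with $-\mathrm{id}$. \hfill$\Box$

\medskip
{\bf In Sections 3 and 4, $K$ is any knot with a central symmetry $\tau$,} and the
coordinates on $N$ are fixed.

\section{The slopes of checkerboard surfaces}

\begin{definition}
A {\bf spanning surface} is a compact connected surface $F\subset S^3$, orientable or not,
with boundary $K$. Its {\bf slope} $s(F)\in\mathbb Z$ is the number of turns made in the
$z$-plane by the direction pointing from $K$ into $F$, as $t$ goes from $0$ to $2\pi$.
\end{definition}

We allow projections on any tame 2-sphere in $S^3$. As usual, the knot lies in the sphere
except near the crossings, where one strand passes on each side. Colour the regions black
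and white. The black regions, joined by a twisted band at each crossing, form a spanning
surface $B$, and the white regions form a spanning surface $W$. These are the
{\bf checkerboard surfaces}. The next lemma is well known; compare \cite{Ho}.

\begin{lemma}\label{check}
For a projection of $K$ with $n$ crossings, $\chi(B)+\chi(W)=2-n$. The projection is
alternating if and only if $|s(B)-s(W)|=2n$.
\end{lemma}

{\bf Proof.} The two surfaces are made of $n+2$ discs and $2n$ bands in all. This gives the
first formula.

Now travel along $K$. At each of the $2n$ passages through a crossing, $B$ moves from our
left to our right or conversely. It moves beneath us at an overpass and above us at an
underpass. So it makes a half-turn about $K$, while $W$ makes a half-turn in the opposite
sense. Hence $s(B)-s(W)$ is a sum of $2n$ terms $\pm1$. Two consecutive half-turns of $B$
have the same sense exactly when one goes beneath and the other above. Thus all the terms are
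equal exactly when the projection alternates. \hfill$\Box$

\section{A spanning surface and its image}

We call a projection of $K$ {\bf invariant} if $\tau$ preserves it and the sphere which
carries it, and if it passes through both fixed points of $\tau$, away from its crossings.

\begin{proposition}\label{key}
Let $F$ be a spanning surface of slope $s$. Then:
\\ (i) $2\chi(F)+|s|\le2$;
\\ (ii) if equality holds, $K$ has an invariant alternating projection with $|s|$ crossings.
\end{proposition}

The proof occupies this section.

{\bf Notation.} We write $F'=\tau(F)$.

\subsection{Good position}

After an isotopy of $F$ fixing $K$, the two surfaces are helicoids in $N$:
\begin{equation}\label{helix}
F\cap N=\{(t,re^{ist}):0\le r\le1\},\qquad
F'\cap N=\{(t,-re^{-ist}):0\le r\le1\}.
\end{equation}
Apart from $K$, these meet in the $2|s|$ radii for which $e^{2ist}=-1$, and they do so
transversally. We say that $F$ is in {\bf good position} if (\ref{helix}) holds and $F$ is
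transverse to $F'$ away from $K$.

Good position can always be reached. Indeed $\tau$ acts freely on the exterior $X$ of $N$,
so $F\cap X$ is immersed in the manifold $X/\tau$. Make this immersion self-transverse by a
small perturbation away from the boundary. Its lift is still embedded, and is now transverse
to its image under $\tau$.

In good position, $F\cap F'$ consists of $K$, of $|s|$ disjoint {\bf arcs} with their ends
on $K$, and of finitely many {\bf circles} outside $N$. The fixed points $t=0,\pi$ do not
satisfy $e^{2ist}=-1$, so they lie on no arc. Since an invariant arc would contain a fixed
point, $\tau$ exchanges the arcs in pairs.

\subsection{Each arc gives a crossing}

Along an arc the two surfaces open like a pair of scissors, and then close the other way
round. Here is the precise statement.

\begin{lemma}\label{arc}
Each arc $\alpha$ has an arbitrarily thin neighbourhood $V$, homeomorphic to
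$D^2\times[-2,2]$, in which
\[
F\cup F'=\{(re^{i\theta},\cos2\theta):0\le r\le1,\ \theta\in\mathbb R\}.
\]
The part $\sin2\theta\le0$ is $F$, the part $\sin2\theta\ge0$ is $F'$, and $K\cap V$
consists of the two diameters at heights $\pm1$.
\end{lemma}

{\bf Proof.} Near an end $(t_0,0)$ of $\alpha$ use the chart $(x,y,u)$ defined by
$x=\tan(s(t-t_0))$ and $u+iy=ze^{-ist_0}$. By (\ref{helix}), in this chart
\begin{equation}\label{end}
F=\{y=ux,\ u\ge0\},\qquad F'=\{y=-ux,\ u\ge0\}.
\end{equation}
The knot is the $x$-axis and $\alpha$ is the positive $u$-axis. The charts at the two ends
of $\alpha$ define the same orientation of $S^3$, since they differ by a translation in $t$
and a rotation in $z$.

Along the interior of $\alpha$ the surfaces are transverse, so that they look like the
product of an interval with two lines in a plane. We can therefore join the two charts by a
thin tube. We obtain a cylinder $V=D^2\times[-2,2]$ with $\alpha=\{0\}\times[-1,1]$, whose
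horizontal discs near the ends lie in the planes $u=\mathrm{const}$. The disc at height $h$
meets $F$ and $F'$ in diameters $F_h$ and $F'_h$ if $|h|\le1$, and misses them otherwise.
The two diameters are distinct for $|h|<1$, and coincide with a strand of $K$ for $h=\pm1$.

For $|h|<1$ let $\delta(h)\in(0,\pi)$ be the anticlockwise angle from $F_h$ to $F'_h$. The
two charts have the same orientation, but their $u$-axes run along $\alpha$ in opposite
directions. They therefore orient the horizontal discs in opposite ways. As (\ref{end})
holds in both charts, $\delta$ tends to $0$ at one end and to $\pi$ at the other; say
$\delta(1)=0$ and $\delta(-1)=\pi$. The function $\arccos h$ has the same end values. Hence
a change of polar angle in each disc, affine on each sector and continuous in $h$, brings
$F_h$ and $F'_h$ to the angles $-\frac12\arccos h$ and $+\frac12\arccos h$. \hfill$\Box$

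\medskip
{\bf The Saddle Construction.} Choose such a cylinder for one arc of each pair, and use its
image under $\tau$ for the other, all cylinders being disjoint. In each cylinder replace
$F\cup F'$ by the {\bf saddle}
\[
\{(re^{i\theta},r^2\cos2\theta):0\le r\le1,\ \theta\in\mathbb R\},
\]
a disc with the same boundary curve. Project the two strands of $K$ vertically onto the
saddle. Their images cross once; one strand lies above the saddle and the other below. In
this way $K$ gives a closed curve $\Pi$ with $|s|$ crossings. The whole construction is
invariant under $\tau$.

Let us identify the resulting surface. Gluing abstract copies of $F$ and $F'$ along $K$
gives a closed connected surface of Euler characteristic $2\chi(F)$. Its part in a cylinder
consists of two discs glued along two arcs, and has one boundary curve: it is a M\"obius
band. We have replaced each of these $|s|$ bands by a disc. So we have a closed connected
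surface $\Sigma$ with
\[
\chi(\Sigma)=2\chi(F)+|s|.
\]
This proves (i). The natural map $\Sigma\to S^3$ is a locally flat embedding, except that
each circle of $F\cap F'$ is covered twice, once from $F$ and once from $F'$.

\subsection{The circles can be removed}

Suppose now that $2\chi(F)+|s|=2$. Among the spanning surfaces in good position with this
Euler characteristic and this slope, choose $F$ with the fewest circles.

\begin{lemma}\label{circ}
There are no circles.
\end{lemma}

{\bf Proof.} The surface $\Sigma$ is a sphere. The union of $\Pi$ and the saddles is a
connected subset of $\Sigma$ which misses both copies of every circle. So each copy bounds a
disc in the complement of this subset. In other words, every circle bounds a disc in $F$ and
a disc in $F'$, both disjoint from $K$ and from the arcs. These discs also miss $N$, because
$F\cap N$ and $F'\cap N$ are connected, contain $K$ and meet no circle.

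If there are circles, take an innermost such disc $D\subset F'$, so that $D\cap F$ is the
circle $\gamma=\partial D$. Since $\tau(D)\subset F$, the set $D\cap\tau(D)$ lies in
$\gamma$. Being invariant, it lies in $\gamma\cap\tau(\gamma)$. The circles $\gamma$ and
$\tau(\gamma)$ are equal or disjoint.

If they were equal, $D\cup\tau(D)$ would be an invariant sphere disjoint from $K$. The ball
which it bounds on the side away from $K$ would be invariant too. By Brouwer's theorem
$\tau$ would have a fixed point off $K$, which is false.

Hence $D$ has a neighbourhood $U$ disjoint from $\tau(U)$ and from $N$. Inside $U$, replace
a thin annulus around $\gamma$ in $F$ by two parallel copies of $D$, one on each side of
$F'$. Since $\gamma$ bounds a disc in $F$, the result consists of a sphere, which we
discard, and a spanning surface $F_1$ homeomorphic to $F$. The new part of $F_1$ lies in $U$
and misses $F'$. The new part of $\tau(F_1)$ lies in $\tau(U)$ and misses $F$. So no
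intersection has been created, while $\gamma$ has disappeared. Thus $F_1$ is in good
position, has slope $s$, and has fewer circles than $F$. This is a contradiction.
\hfill$\Box$

\medskip
By Lemma \ref{circ}, $\Sigma$ is a tame sphere embedded in $S^3$, and $\Pi$ is an invariant
projection of $K$ on it with $|s|$ crossings. Its checkerboard surfaces are $F$ and $F'$,
the twisted bands being those of Lemma \ref{arc}. Their slopes are $s$ and $-s$ by
(\ref{helix}), so $\Pi$ is alternating by Lemma \ref{check}.

{\bf This ends the proof of Proposition \ref{key}.}

\section{Proof of Tait's Conjecture}

Let $K$ be an alternating $-$achiral knot and let $\tau$ be a central symmetry of $K$
(Proposition \ref{inv}). By (A), $K$ has a minimal projection which is alternating. It need
not be related to $\tau$ in any way. Let $n$ be its number of crossings and let $B$, $W$ be
its checkerboard surfaces. By Lemma \ref{check},
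\[
\bigl(2\chi(B)+|s(B)|\bigr)+\bigl(2\chi(W)+|s(W)|\bigr)
\ \ge\ 2(2-n)+|s(B)-s(W)|\ =\ 4 .
\]
By Proposition \ref{key}(i), each of the two terms on the left is at most $2$. So both are
equal to $2$, and $|s(B)|+|s(W)|=2n$. One of the two surfaces therefore has $|s|\le n$.
Applied to this surface, Proposition \ref{key}(ii) gives an invariant alternating projection
$\Pi$ with at most $n$ crossings. Hence $\Pi$ is minimal.

By the Schoenflies theorem we may identify the sphere $\Sigma$ which carries $\Pi$ with the
standard $S^2\subset S^3$. Then $\varphi=\tau$ has properties 1) to 4).

{\bf This ends the proof of Theorem \ref{main}.}

\medskip
{\bf Comments.} 1) The identification can be chosen so that $S^2=\mathbb R^2\cup\{\infty\}$
and $\varphi$ is the map $x\mapsto-x$ of $\mathbb R^3\cup\{\infty\}$. Indeed the restriction
of $\tau$ to $\Sigma$ has exactly two fixed points, so it is conjugate to a half-turn. In
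particular it preserves the orientation of $\Sigma$, and $\tau$ exchanges the two balls
bounded by $\Sigma$. Extend the conjugacy over one ball, respecting the orientation of
$S^3$, and then over the other ball by symmetry.
\\
2) The proof shows that {\it every} central symmetry of an alternating knot preserves a
minimal alternating projection.
\\
3) The pair $\{F,\tau(F)\}$ is invariant because $\tau^2$ is the identity. This is the step
which is not available for a $+$achirality of order $4$ or more.

\section{Checkerboard graphs}

Let $G(\Pi)$ and $G^*(\Pi)$ be the graphs in $S^2$ which have a vertex in each black,
respectively white, region of $\Pi$ and an edge through each crossing. Kauffman conjectured
that they are isomorphic for some minimal projection of any achiral alternating knot. This
fails in general \cite{DH}. The $-$achiral case was settled in \cite{EQW}, and we recover it.

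\begin{corollary}
An alternating $-$achiral knot has a minimal alternating projection $\Pi$ such that an
orientation preserving homeomorphism of $S^2$ carries $G(\Pi)$ onto $G^*(\Pi)$.
\end{corollary}

{\bf Proof.} Take the projection of Section 5. The involution exchanges its checkerboard
surfaces $F$ and $F'$. So it acts on $S^2$ as a half-turn which preserves $\Pi$ and
exchanges the two colours. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Bo} K. Boyle, Involutions of alternating links, Proc. Amer. Math. Soc. 149 (2021),
3113--3128.

\bibitem{BI} K. Boyle and A. Issa, Equivariantly slicing strongly negative amphichiral
knots, arXiv:2109.01198.

\bibitem{DH} O. Dasbach and S. Hougardy, A conjecture of Kauffman on amphicheiral
alternating knots, J. Knot Theory Ramifications 5 (1996), 629--635.

\bibitem{EQW} N. Ermotti, C. V. Quach Hongler and C. Weber, A proof of Tait's Conjecture on
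prime alternating $-$achiral knots, Ann. Fac. Sci. Toulouse Math. (6) 21 (2012), 25--55;
arXiv:1103.3203.

\bibitem{Gr} J. E. Greene, Alternating links and definite surfaces, Duke Math. J. 166
(2017), 2133--2151.

\bibitem{Ho} J. Howie, A characterisation of alternating knot exteriors, Geom. Topol. 21
(2017), 2353--2371.

\bibitem{Kau} L. H. Kauffman, State models and the Jones polynomial, Topology 26 (1987),
395--407.

\bibitem{Kaw} A. Kawauchi, The invertibility problem on amphicheiral excellent knots, Proc.
Japan Acad. Ser. A 55 (1979), 399--402.

\bibitem{Ki} T. Kindred, A geometric proof of the flyping theorem, arXiv:2008.06490.

\bibitem{Li} P. Lisca, On alternating transvergent diagrams, arXiv:2612.38917.

\bibitem{Me} W. Menasco, Closed incompressible surfaces in alternating knot and link
complements, Topology 23 (1984), 37--44.

\bibitem{MT} W. Menasco and M. Thistlethwaite, The classification of alternating links, Ann.
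of Math. 138 (1993), 113--171.

\bibitem{Mu} K. Murasugi, Jones polynomials and classical conjectures in knot theory,
Topology 26 (1987), 187--194.

\bibitem{QW} C. V. Quach Hongler and C. Weber, Amphicheirals according to Tait and Haseman,
J. Knot Theory Ramifications 17 (2008), 1387--1400.

\bibitem{Th} M. Thistlethwaite, A spanning tree expansion of the Jones polynomial, Topology
26 (1987), 297--309.

\end{thebibliography}

\end{document}
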